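\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RC{\mathcal R}
\def\Tr{\mathrm{Tr}\,}
\def\Re{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Two-Hop Relaying Achieves Optimal Capacity Scaling in Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ randomly placed nodes has a message for another. The channels have power loss $r^{-\alpha}$ and random phases that vary ergodically. \"Ozg\"ur, L\'ev\^eque and Tse proved that a throughput of $n^{1-\epsilon}$ is achievable in dense networks. Their hierarchical scheme needs only power of order $1/n$ per node, and for this reason it also achieves $n^{2-\alpha/2-\epsilon}$ in extended networks. We give a short proof of both results, with $\epsilon=0$ and without a hierarchy. Relays record what they hear and {\em replay} it when the phases of the second hop are the negatives of those of the first. The analysis rests on one second moment estimate. We also shorten and sharpen the cutset bound, and conclude that the capacity of extended networks is $\Theta(n^{2-\alpha/2})$ for $2\le\alpha<3$. At constant power per node, interference alignment already gives a comparably short proof of the dense result, but it covers neither power $1/n$ nor extended networks.
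\end{abstract}

\section{Introduction}

Gupta and Kumar \cite{GK} asked how the total throughput $T(n)$ of a random wireless network grows with the number of nodes. For multihop routing the answer is $\sqrt n$ \cite{GK,FDTT}. Aeron and Saligrama \cite{AS} reached $n^{2/3}$ by letting nodes cooperate. The main theorem of \"Ozg\"ur, L\'ev\^eque and Tse \cite[Theorem 3.2]{OLT} says that in a {\em dense} network, of fixed area, $n^{1-\epsilon}$ is achievable for every $\epsilon>0$, every path loss exponent $\alpha\ge2$ and every pairing of sources with destinations.

Their proof overcomes a shortage of power as well as interference: each node spends only $P/n$ out of its budget $P$ \cite[Lemmas 3.1 and 3.2]{OLT}. This saving carries the theorem over to {\em extended} networks, of area $n$, where it gives $n^{2-\alpha/2-\epsilon}$. The proof is a recursion on clusters. It requires bounds on interference between clusters, a lower bound on MIMO capacity, a coding theorem for quantized observations, and a separate treatment of $\alpha=2$. Later schemes \cite{NGS,GXS} reduce the loss $n^\epsilon$, but they remain recursive and the loss remains unbounded.

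There is a much shorter route if every node may spend its full budget $P$. Interference alignment then gives linear throughput in dense networks \cite{NGJV,OT,Niesen}. In the ergodic alignment of Nazer, Gastpar, Jafar and Vishwanath \cite{NGJV}, each symbol is sent in two slots, chosen so that the interference cancels when the two observations are added. This method uses no relays, so it has no power gain. With power $P/n$, a pair at constant distance gets rate $O(1/n)$ even if all interference is removed, and the throughput drops to $O(1)$.

We prove linear throughput at power $P/n$ with two hops. Sources transmit to a distant group of relays, which store their observations. Later the phases from the relays to the destinations happen to be the negatives of the earlier phases from the sources to the relays, and at that moment the relays retransmit. Each signal then adds up coherently at its own destination and incoherently at all the others. This one effect supplies the power gain and also keeps the interference bounded. Nothing has to be cancelled or jointly decoded.

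The scope of the simplification should be stated plainly. Theorem 3.2 of \cite{OLT} is worded with the budget $P$. For that wording alone we do not claim a proof shorter than ergodic alignment, which needs a similar matching of slots but no relays. Our gain concerns the result in the strength in which \cite{OLT} proves and uses it, with power $P/n$, and hence the scaling law as a whole. Every earlier proof of this that we know is recursive.

The ingredients of the scheme have been used before. Matching of channel states comes from \cite{NGJV} and from concurrent work of Jeon and Chung. The closest work is that of Jeon, Chung and Jafar \cite{JCJ}, continued in \cite{JWG}. There, amplify-and-forward relays wait for a suitable next hop so as to make the end-to-end matrix diagonal; in \cite{JCJ} this takes $M$ hops for $M$ pairs. Coherent relaying with the interference treated as noise was studied by Dana and Hassibi \cite{DH} and by Morgenshtern and B\"olcskei \cite{MB}. Their relays do not wait, and about $M^2$ of them are needed for $M$ pairs. Focusing by phase conjugation is the principle of time reversal \cite{Fink}. What we add is the observation that, once the relays wait for the conjugate channel, a {\em linear} number of them suffices, and that this is enough for the scaling law.

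For the converse in extended networks, \cite{OLT} bounds a spectral norm by a moment expansion over trees. We replace this by a sum over distance scales, which also removes the factor $n^\epsilon$. The capacity for $2\le\alpha<3$ is thereby determined up to a constant factor, which we have not seen elsewhere. Rodolakis \cite{Rod} obtained an upper bound of this order for $2<\alpha<3$ when the transmitters do not know the phases.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states the main theorem and reduces it to one lemma, which is proved in Section~\ref{sec:details}. Section~\ref{sec:extended} treats extended networks. Sections~\ref{sec:discussion} and~\ref{sec:conclusions} discuss limitations and conclude.

\section{Model}
\label{sec:model}

We use the model of \cite{OLT}. The $n$ nodes are placed independently and uniformly in a square, of area $1$ in the dense case and of area $n$ in the extended case. A permutation assigns a destination to every node. In slot $t$, node $i$ receives
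$$
Y_i[t]=\sum_{k\ne i}H_{ik}[t]X_k[t]+Z_i[t],\qquad
H_{ik}[t]=\sqrt G\,r_{ik}^{-\alpha/2}e^{j\theta_{ik}[t]},
$$
where $r_{ik}$ is the distance between the nodes and $\alpha\ge2$. The noises are i.i.d.\ circularly symmetric Gaussian with variance $N_0$. In each slot the phases $\theta_{ik}[t]$ are independent and uniform. The array of phases is a stationary ergodic process in $t$, independent of positions and noises. We do not assume independence over time. Every node knows the positions and the current and past phases.

A power budget bounds the expected energy of each node per slot, averaged over the block. A throughput $T(n)$ is achievable if every pair can communicate at $T(n)/n$ bits per slot, with an error probability that vanishes as the block length grows and the network stays fixed. ``With high probability'' refers to the random network as $n\to\infty$. Constants depend only on $\alpha$, $G$, $P$ and $N_0$, and logarithms are natural.

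The achievability proof uses two textbook facts.
\begin{itemize}
\item {\em The ergodic theorem.} Let $(\xi_t)$ be stationary and ergodic, and let $(\zeta_t)$ be i.i.d.\ and independent of it. If $u(\xi_t,\zeta_t)$ is integrable, its average over $L$ consecutive slots converges in probability to its mean as $L\to\infty$.
\item {\em Hoeffding's inequality.} If the $U_i$ are independent, real and centered, with $|U_i|\le c_i$, then $\PP(\sum_iU_i\ge s)\le\exp(-s^2/(2\sum_ic_i^2))$ for $s>0$.
\end{itemize}

\section{Main Result for Dense Networks}
\label{sec:main}

No scheme achieves more than $O(n\log n)$ in a dense network \cite[Theorem 3.1]{OLT}. The following theorem comes within a logarithmic factor of this limit. It contains \cite[Theorem 3.2]{OLT}, since $n\ge n^{1-\epsilon}$ and $P/n\le P$.

\smallskip
\begin{theorem}
\label{thm:dense}
Let $\alpha\ge2$. There is a constant $K>0$ such that, with high probability, the throughput
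$$
T(n)\ge Kn
$$
is achievable in the dense network for every pairing, with average power at most $P/n$ per node.
\end{theorem}
\smallskip

A link whose length is between $1/7$ and $\sqrt2$ has amplitude between
$$
a=\sqrt G\,2^{-\alpha/4}\qquad\text{and}\qquad b=\sqrt G\,7^{\alpha/2}.
$$
Define the constants
$$
\sigma^2=Pb^2+N_0,\qquad \eta=\left(\frac{Pa^2}{120\,\sigma^2}\right)^2<1 .
$$
The key lemma serves a fraction $\eta$ of the pairs at once.

\smallskip
\begin{lemma}
\label{lem:key}
Consider at most $\eta n$ source-destination pairs in the dense network. Let $\RC$ be a set of at least $n/8$ nodes, each at distance at least $1/7$ from all these sources and destinations. Then these pairs can communicate simultaneously at rate $1/16$. Each source uses average power $P/(2\eta n)$, each node of $\RC$ uses at most $P/(2n)$, and all other nodes are silent.
\end{lemma}
\smallskip

A rough count explains the lemma. The sources transmit with amplitude of order $1/\sqrt{\eta n}$, so each relay hears a signal of order $1$ and may amplify it by $1/\sqrt n$. At a destination, the desired symbol arrives in phase from about $n$ relays. Its amplitude is $n\cdot(\eta n)^{-1/2}\cdot n^{-1/2}=\eta^{-1/2}$. Everything else arrives with independent phases and has amplitude $\sqrt n\cdot n^{-1/2}=1$. For a small constant $\eta$, most symbols can therefore be read off directly. Section~\ref{sec:details} gives the proof. We first deduce the theorem.

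\smallskip
\noindent\textit{Proof of Theorem~\ref{thm:dense}:}
Consider the three vertical strips of the unit square above the intervals $[0,\frac17]$, $[\frac37,\frac47]$ and $[\frac67,1]$. By Chebyshev's inequality, with high probability each contains at least $n/8$ nodes. We need nothing else from the positions.

The strips are at least $2/7$ apart, so a node is closer than $1/7$ to at most one of them. Every pair can therefore be assigned a strip at distance at least $1/7$ from both of its ends. For $n\ge1/\eta$, divide the pairs assigned to each strip into as few groups of size at most $\eta n$ as possible. The total number $J$ of groups satisfies
$$
\frac1\eta\le J\le\frac{n}{\lfloor\eta n\rfloor}+3\le\frac5\eta .
$$
Serve the groups in turn, for equal times, by Lemma~\ref{lem:key}, with the nodes of the assigned strip as $\RC$. Every pair gets rate $1/(16J)\ge\eta/80$. A node is a source in only one group, so its average power is at most
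$$
\frac1J\cdot\frac{P}{2\eta n}+\frac{P}{2n}\le\frac Pn .
$$
The theorem follows with $K=\eta/80$. \hfill$\square$

\section{Detailed Description and Performance Analysis}
\label{sec:details}

This section proves Lemma~\ref{lem:key}. Number the pairs $(s_k,d_k)$. For a relay $i\in\RC$, write the gains of the two hops as
$$
H_{is_k}[t]=f_{ik}\,e^{j\phi_{ik}[t]},\qquad H_{d_ki}[t]=g_{ik}\,e^{j\psi_{ik}[t]},
\qquad a\le f_{ik},g_{ik}\le b .
$$
Each of the arrays $\phi[t]$ and $\psi[t]$ has independent uniform entries. Put
$$
\beta=\sqrt{\frac{P}{\eta n}},\qquad \gamma=\frac1\sigma\sqrt{\frac Pn}.
$$
The scheme takes $2L$ slots, where $L$ is a multiple of $8$. The network is fixed and $L\to\infty$. In this section $o(L)$ denotes a quantity whose ratio to $L$ tends to zero in probability.

\smallskip
\textbf{Phase 1: Record.} Each source has a codebook of $2^{L/8}$ words of length $L$. All entries of all codebooks are independent uniform signs. In slots $t=1,\dots,L$, source $s_k$ sends $\beta x_k[t]$, where $x_k$ is the codeword of its message. Relay $i$ stores
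\begin{equation}
\label{eq:record}
Y_i[t]=\beta\sum_lf_{il}\,e^{j\phi_{il}[t]}x_l[t]+Z_i[t].
\end{equation}
Whatever the codewords are, the terms of (\ref{eq:record}) are uncorrelated. Hence
\begin{equation}
\label{eq:power}
\EE|Y_i[t]|^2\le\eta n\,\beta^2b^2+N_0=\sigma^2 .
\end{equation}

\textbf{Phase 2: Replay.} Divide the circle into $\lceil2\pi\sqrt n\,\rceil$ equal arcs. The {\em pattern} of an array of angles records which arc contains each entry. Label each slot $t\le L$ with the pattern of $\phi[t]$, and each slot $t'\in\{L+1,\dots,2L\}$ with the pattern of $-\psi[t']$.

In slot $t'$, the relays select the earliest slot $t\le L$ that has the same label and has not yet been replayed. Relay $i$ sends $\gamma Y_i[t]$, and we write $t'=\tau(t)$. If there is no such $t$, the relays are silent. The rule depends only on phases already known, so every node can compute $\tau$. Since the arcs are short,
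\begin{equation}
\label{eq:match}
\bigl|e^{j\psi_{ik}[\tau(t)]}-e^{-j\phi_{ik}[t]}\bigr|\le1/\sqrt n\qquad\text{for all }i,k .
\end{equation}
Each recording is sent at most once. By (\ref{eq:power}), the expected energy of a relay is at most $L\gamma^2\sigma^2=LP/n$. A source spends $L\beta^2$. Dividing by $2L$ gives the powers in Lemma~\ref{lem:key}, for every choice of codebooks.

\smallskip
\begin{lemma}
\label{lem:match}
All but $o(L)$ of the slots $t\le L$ are replayed.
\end{lemma}
\smallskip

\textbf{Phase 3: Decode.} Fix a pair $k$. When slot $t$ is replayed, $d_k$ receives
$$
V[t]=\gamma\sum_{i\in\RC}g_{ik}\,e^{j\psi_{ik}[\tau(t)]}\,Y_i[t]+Z_{d_k}[\tau(t)].
$$
The next lemma describes this sum when the phases match exactly.

\smallskip
\begin{lemma}
\label{lem:focus}
There is a nonrandom $c\ge15\sigma$ such that, for every $t\le L$,
$$
\gamma\sum_{i\in\RC}g_{ik}\,e^{-j\phi_{ik}[t]}\,Y_i[t]=c\,x_k[t]+I[t],\qquad \EE|I[t]|^2\le\sigma^2 .
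$$
\end{lemma}
\smallskip

By (\ref{eq:match}), the mismatch in the phases changes the sum by at most
$$
\Delta[t]=\frac{\gamma b}{\sqrt n}\sum_{i\in\RC}|Y_i[t]|,
$$
and (\ref{eq:power}) gives $\EE\Delta[t]\le\gamma b\sqrt n\,\sigma=b\sqrt P\le\sigma$. Thus, for a replayed slot,
\begin{equation}
\label{eq:error}
\bigl|V[t]-c\,x_k[t]\bigr|\le|I[t]|+\Delta[t]+\bigl|Z_{d_k}[\tau(t)]\bigr| .
\end{equation}

The destination takes $\hat x[t]$ to be the sign of $\Re V[t]$. It puts $\hat x[t]=1$ in case of a tie, or if $t$ is not replayed. A replayed symbol can be wrong only if the left side of (\ref{eq:error}) is at least $c$. Since $\tau$ is injective, Lemma~\ref{lem:match} shows that the number of wrong symbols is at most
$$
o(L)+\frac1c\left(\sum_{t=1}^L\bigl(|I[t]|+\Delta[t]\bigr)+\sum_{t'=L+1}^{2L}\bigl|Z_{d_k}[t']\bigr|\right).
$$
The matching $\tau$ no longer appears in these sums. Each of the three kinds of summand is a fixed function of the phases, symbols and noises of a single slot, and has mean at most $\sigma$. By the ergodic theorem, the number of wrong symbols is at most
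$$
\frac{3\sigma}{c}\,L+o(L)\le\frac L5+o(L).
$$

The destination outputs the codeword of $s_k$ that is nearest to $\hat x$ in Hamming distance. With probability tending to one, the transmitted word is within distance $L/4$ of $\hat x$. Any other word of the codebook is independent of $\hat x$. By Hoeffding's inequality, it is within distance $L/4$ with probability at most $e^{-L/8}$. As $2^{L/8}e^{-L/8}\to0$, the error probability tends to zero.

There are finitely many pairs, so the probability that any of them errs also tends to zero. This probability is an average over codebooks, and some fixed choice does at least as well. Each pair has sent $L/8$ bits in $2L$ slots, which proves Lemma~\ref{lem:key}. \hfill$\square$

\smallskip
It remains to prove the two lemmas used above.

\smallskip
\noindent\textit{Proof of Lemma~\ref{lem:match}:}
The patterns of $\phi[t]$ and of $-\psi[t']$ are uniformly distributed on the same finite set. By the ergodic theorem, the numbers of occurrences of a given label in the two phases differ by $o(L)$. The number of slots with that label that are never replayed is the excess, if any, of the first count over the second. Sum over the finitely many labels. \hfill$\square$

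\smallskip
\noindent\textit{Proof of Lemma~\ref{lem:focus}:}
Substitute (\ref{eq:record}) and omit the index $t$. The phases cancel in the terms with $l=k$, so the coefficient of $x_k$ is
$$
c=\gamma\beta\sum_{i\in\RC}g_{ik}f_{ik}\ge\gamma\beta\,\frac{na^2}{8}=\frac{Pa^2}{8\sigma\sqrt\eta}=15\sigma .
$$
The remainder is
$$
I=\gamma\sum_{i\in\RC}g_{ik}\,e^{-j\phi_{ik}}\Bigl(\beta\sum_{l\ne k}f_{il}\,e^{j\phi_{il}}x_l+Z_i\Bigr).
$$
Given the symbols, the terms for different relays are independent and centered. As in (\ref{eq:power}), each bracket has second moment at most $\sigma^2$. Hence $\EE|I|^2\le n\gamma^2b^2\sigma^2=Pb^2\le\sigma^2$. \hfill$\square$

\section{Extended Networks}
\label{sec:extended}

\subsection{Bursty Two-Hop Scheme}

We pass to extended networks by the bursty transmission of \cite{OLT}.

\smallskip
\begin{theorem}
\label{thm:extended}
Let $\alpha\ge2$. With high probability, the throughput $Kn^{2-\alpha/2}$ is achievable in the extended network for every pairing, with power budget $P$.
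\end{theorem}
\smallskip

\noindent\textit{Proof:}
Stretching the unit square by $\sqrt n$ divides all power gains by $n^{\alpha/2}$. The scheme of Theorem~\ref{thm:dense} therefore achieves $Kn$ in the extended network with power $Pn^{\alpha/2-1}$. Run it for a fraction $n^{1-\alpha/2}$ of the time, and stay silent otherwise. \hfill$\square$

\smallskip
For $\alpha>3$, multihop routing does better and achieves order $\sqrt n$. This is the result of \cite{FDTT}, on which \cite{OLT} also relies, and we do not reprove it.

\subsection{Cutset Upper Bound for Random Pairings}

The next theorem implies \cite[Theorem 5.2]{OLT}. For $2\le\alpha<3$ it matches Theorem~\ref{thm:extended} up to a constant.

\smallskip
\begin{theorem}
\label{thm:converse}
In the extended network, let the pairing be a uniformly random permutation, independent of the positions. There is a constant $K'$ such that, with high probability, every achievable throughput satisfies
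$$
T(n)\le\begin{cases}K'\,n^{2-\alpha/2},&2\le\alpha<3,\\ K'\sqrt n\,(\log n)^2,&\alpha\ge3.\end{cases}
$$
\end{theorem}
\smallskip

\noindent\textit{Proof:}
Let $n$ be large. Absorbing $N_0$ into $G$, we may assume $N_0=1$. Cut the square into left and right halves, with node sets $S$ and $D$. Put $\ell=\log n$ and $\ell_m=2^m\ell$ for $m\ge0$. Let {\em grid $m$} be the square grid of side $\ell_m$ with a vertex at the lower end of the cut. We use two standard lemmas, both proved in the Appendix.

\smallskip
\begin{lemma}
\label{lem:regular}
With high probability:
\begin{itemize}
\item[a)] for every $m$, each cell of grid $m$ contains at most $2\ell_m^2$ nodes;
\item[b)] any two nodes are at least $1/n$ apart;
\item[c)] at least $n/5$ pairs have their source in $S$ and their destination in $D$.
\end{itemize}
\end{lemma}
\smallskip

\begin{lemma}
\label{lem:norm}
Let $A$ be a complex matrix with at most $p$ rows and at most $p$ columns. If its entries are independent, centered and of modulus at most $1$, then its spectral norm satisfies $\PP(\|A\|>10\sqrt p\,)\le e^{-p}$.
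\end{lemma}
\smallskip

Fix a network with the properties in Lemma~\ref{lem:regular}, and let $H$ be the channel matrix from $S$ to $D$. The cutset bound \cite{CT}, in its usual form for Gaussian fading channels, states that the total rate from $S$ to $D$, in nats, is at most
$$
\sup_Q\ \EE\log\det(I+HQH^*).
$$
Here $Q=Q(H)$ ranges over positive semidefinite matrices with $\EE Q_{kk}\le P$ for all $k\in S$. By c), this rate is a fixed fraction or more of $T(n)$. It therefore suffices to bound the expectation for an arbitrary such $Q$.

As in \cite{OLT}, we first set aside the receivers next to the cut. Let $D_0$ be the set of nodes of $D$ at distance less than $\ell$ from it. Let $H_i$ be row $i$ of $H$, and let $F$ consist of the rows outside $D_0$. The block form of Hadamard's inequality gives
\begin{equation}
\label{eq:split}
\log\det(I+HQH^*)\le\sum_{i\in D_0}\log(1+H_iQH_i^*)+\log\det(I+FQF^*).
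\end{equation}
By a), $|D_0|\le4\ell\sqrt n$. By b), $H_iQH_i^*\le Gn^{1+\alpha}\Tr Q$. Jensen's inequality then bounds the expectation of the sum in (\ref{eq:split}) by
\begin{equation}
\label{eq:near}
4\ell\sqrt n\,\log(1+GPn^{2+\alpha})=O\bigl(\sqrt n\,(\log n)^2\bigr).
\end{equation}

Every link in $F$ has length between $\ell$ and $\sqrt{2n}$. Write $F=\sum_mF_m$, where $F_m$ keeps the entries with $\ell_m\le r_{ik}<2\ell_m$ and is zero elsewhere. The sum runs over the $O(\log n)$ indices with $\ell_m\le\sqrt{2n}$. The nonzero columns of $F_m$ belong to the set $S_m$ of nodes of $S$ within $2\ell_m$ of the cut. By a),
\begin{equation}
\label{eq:Sm}
|S_m|\le2\Bigl(\frac{\sqrt n}{\ell_m}+1\Bigr)\cdot2\ell_m^2\le10\,\ell_m\sqrt n .
\end{equation}

Partition the rows and columns of $F_m$ according to the cells of grid $m$. (Block decompositions of channel matrices are also used in \cite{HL}.) Each block has at most $2\ell_m^2$ rows and columns, and its entries have modulus at most $\sqrt G\,\ell_m^{-\alpha/2}$. Let $B$ be the event that, for some $m$, some block has norm larger than $10\sqrt{2G}\,\ell_m^{1-\alpha/2}$. There are at most $n^2$ nonzero blocks in all, so Lemma~\ref{lem:norm} gives
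$$
\PP(B)\le n^2e^{-2\ell^2}.
$$
A nonzero block joins two cells whose indices differ by at most $2$ in each coordinate, which leaves $25$ possible offsets. Blocks with the same offset occupy disjoint rows and disjoint columns, so together they have the norm of the largest among them. Outside $B$, therefore,
$$
\|F_m\|\le K_1\,\ell_m^{1-\alpha/2}\quad\text{for all }m,\qquad K_1=250\sqrt{2G}.
$$

Let $\|\cdot\|_2$ denote the Frobenius norm. We have $\log\det(I+FQF^*)\le\|FQ^{1/2}\|_2^2$, and outside $B$,
$$
\|FQ^{1/2}\|_2\le\sum_m\|F_mQ^{1/2}\|_2\le K_1\sum_m\ell_m^{1-\alpha/2}\Bigl(\sum_{k\in S_m}Q_{kk}\Bigr)^{1/2}.
$$
Minkowski's inequality, the power constraint and (\ref{eq:Sm}) now give
\begin{equation}
\label{eq:far}
\EE\bigl[\log\det(I+FQF^*)\,1_{B^c}\bigr]\le10PK_1^2\sqrt n\,\Bigl(\sum_m\ell_m^{(3-\alpha)/2}\Bigr)^2 .
\end{equation}
If $\alpha<3$, the geometric sum is of the order of its last term, and (\ref{eq:far}) is $O(n^{2-\alpha/2})$. If $\alpha\ge3$, each term is at most $1$, and (\ref{eq:far}) is $O(\sqrt n\,(\log n)^2)$.

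Finally we check that $B$ contributes nothing, even though $Q$ may concentrate its power there. Every eigenvalue of $FQF^*$ is at most $Gn^2\Tr Q$. By $\log(1+u)\le\sqrt u$ and the Cauchy--Schwarz inequality,
$$
\EE\bigl[\log\det(I+FQF^*)\,1_B\bigr]\le n^2\,\EE\bigl[\sqrt{G\,\Tr Q}\;1_B\bigr]\le n^2\sqrt{GPn\,\PP(B)}\longrightarrow0 .
$$
Adding this to (\ref{eq:near}) and (\ref{eq:far}) proves the theorem. \hfill$\square$

\section{Discussion of the Model and the Results}
\label{sec:discussion}

\subsection{Where the Simplification Comes From}

The hierarchy of \cite{OLT} exists to bring the observations of many nodes to one decoder. In the replay scheme the second hop does this combining, by applying a matched filter for every destination at once. No node has to exchange data with its neighbors. Consequently there is no spatial reuse, no quantization of signals, no MIMO capacity estimate and no recursion. The exponent $\alpha$ enters the dense proof only through the constants $a$ and $b$, so $\alpha=2$ needs no separate treatment.

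\subsection{Delay and Channel Knowledge}

The number of labels can be as large as $\exp(\Theta(n^2\log n))$, and the block length must be large compared with it. Ergodic alignment has the same drawback. The scheme also depends on the variation of the phases in time and on their being known to the relays. All of this is allowed by the model and by the theorems of \cite{OLT}. The hierarchical scheme, however, uses no phase knowledge at the transmitters and does not wait for particular channel states. Our argument is a simpler proof of the scaling law, and is not offered as a better protocol. It says nothing about phases that stay fixed.

\section{Conclusions}
\label{sec:conclusions}

Under ergodic phase fading, two hops achieve linear throughput in dense networks with bounded total power. The relays need only wait for the conjugate channel and repeat what they heard. The same scheme, run in bursts, meets the cutset bound in extended networks, whose capacity for random pairings is therefore $\Theta(n^{2-\alpha/2})$ when $2\le\alpha<3$.

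\appendix[Two Standard Estimates]

\noindent\textit{Proof of Lemma~\ref{lem:regular}:}
a) The number of nodes in a cell of grid $0$ is binomial with mean at most $\ell^2$. By Chernoff's bound it exceeds $2\ell^2$ with probability at most $e^{-\ell^2/3}$. At most $n$ cells meet the square, and $ne^{-\ell^2/3}\to0$. A cell of grid $m$ is a union of $4^m$ cells of grid $0$.

b) The expected number of pairs of nodes at distance less than $1/n$ is at most $\binom n2\pi n^{-3}$, which tends to zero.

c) With high probability, $|S|$ and $|D|$ are $n/2+o(n)$. Given the positions, the number of pairs from $S$ to $D$ is hypergeometric, with mean $|S||D|/n$ and variance at most $n$. Apply Chebyshev's inequality. \hfill$\square$

\smallskip
\noindent\textit{Proof of Lemma~\ref{lem:norm}:}
This is the usual net argument \cite[Section 4.4]{Ver}. By comparing volumes, a maximal $1/4$-separated subset of the unit sphere of $\CC^d$ has at most $9^{2d}$ points. Every unit vector lies within $1/4$ of such a set. Choose one for the rows and one for the columns.

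Take unit vectors $u,v$ with $u^*Av=\|A\|$. Moving each to a nearest net point changes $u^*Av$ by at most $\|A\|/2$ in total. Hence $\Re u^*Av\ge\|A\|/2$ for some pair of net points. For fixed $u$ and $v$, the quantity $\Re u^*Av$ is a sum of independent centered terms bounded by $|u_i||v_k|$. By Hoeffding's inequality, it exceeds $5\sqrt p$ with probability at most $e^{-25p/2}$. The union bound gives
$$
\PP(\|A\|>10\sqrt p\,)\le9^{4p}e^{-25p/2}\le e^{-p}.
$$
\hfill$\square$

\end{document}
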